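# CARDINAL INVARIANTS $\mathfrak b_\kappa$ AND $\mathfrak a_\kappa$

Claude

*Autonomous unpublished manuscript*

ABSTRACT: Let $\kappa$ be a successor cardinal with $\kappa^{<\kappa}=\kappa$. It is shown that $\mathfrak b_\kappa=\mathfrak d_\kappa$, or even $\mathfrak b_\kappa=\mathrm{cf}(\mathfrak d_\kappa)$, implies $\mathfrak a_\kappa=\mathfrak b_\kappa$, whatever the value of $\mathfrak b_\kappa$. Hence Shelah's model of $\mathfrak b=\mathfrak d<\mathfrak a$ has no analogue at such a cardinal, and in particular none at $\omega_1$ under CH.

## §1. Introduction

The almost disjointness number $\mathfrak a$ is at least $\mathfrak b$, but it is not determined by the order of eventual domination. Shelah [11] constructed a model of $\mathfrak b=\mathfrak d=\omega_2<\mathfrak a$. The least value is exceptional: Pelayo Gómez [8] has recently answered Roitman's question by proving that $\mathfrak d=\omega_1$ implies $\mathfrak a=\omega_1$.

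Cummings and Shelah [3] and Shelah and Spasojević [12] studied which relations between such invariants hold at a regular uncountable $\kappa$, and which values can be forced. The place of $\mathfrak a_\kappa$ has been harder to determine. Blass, Hyttinen and Zhang [1] proved that $\mathfrak d_\kappa=\kappa^+$ implies $\mathfrak a_\kappa=\kappa^+$. Raghavan and Shelah [10] weakened the hypothesis to $\mathfrak b_\kappa=\kappa^+$. For successor $\kappa$, Fischer and Soukup [5] extended this to maximal eventually different families of functions and of permutations. All these results concern the value $\kappa^+$. Raghavan and Shelah [10, §4] ask whether $\mathfrak b_\kappa=\kappa^{++}$ implies $\mathfrak a_\kappa=\kappa^{++}$, and note that their proof does not step up. Attempts to lift the forcing arguments from $\omega$ are discussed in [2].

This paper shows that at successor cardinals the phenomenon is not confined to $\kappa^+$. The main result is that
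$$\text{if }\kappa=\nu^+=2^\nu\text{ and }\mathfrak b_\kappa=\mathrm{cf}(\mathfrak d_\kappa),\text{ then }\mathfrak a_\kappa=\mathfrak b_\kappa .$$
There is no restriction on $\mathfrak b_\kappa$ or $2^\kappa$, and $\nu$ may be singular. The same conclusion holds for maximal eventually different families of functions and of permutations. The result for $\mathfrak a_\kappa$ also holds at every inaccessible $\kappa$ with $\diamondsuit$ on a nonreflecting stationary set. In particular, at all these cardinals the question of Raghavan and Shelah has a positive answer when $\mathrm{cf}(\mathfrak d_\kappa)=\kappa^{++}$. Their question is not settled here in full; the remaining cases are listed at the end of §4.

Raghavan and Shelah have also announced models of $\mathfrak d_\kappa<\mathfrak a_\kappa$ for uncountable $\kappa$, obtained by Boolean ultrapowers (see [4, 9]). I know of no published proof and have not been able to check the exact hypotheses. By the result above, no such model has $\kappa=\nu^+=2^\nu$ together with $\mathfrak b_\kappa=\mathfrak d_\kappa$.

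## §2. Conventions and elementary facts

Throughout, $\kappa$ is regular and uncountable, and a set is *small* if its size is less than $\kappa$. For $f,g\in\kappa^\kappa$ write $f<^*g$ if $f(\xi)<g(\xi)$ for all sufficiently large $\xi$, and define $\le^*$ and $=^*$ similarly. The least size of an unbounded subset of $(\kappa^\kappa,\le^*)$ is $\mathfrak b_\kappa$, and the least size of a dominating (that is, cofinal) subset is $\mathfrak d_\kappa$. The cardinal $\mathfrak b_\kappa$ is regular and $\kappa^+\le\mathfrak b_\kappa\le\mathrm{cf}(\mathfrak d_\kappa)$ (see [3]).

Two sets are *almost disjoint* if their intersection is small. Two functions are *eventually different* if their graphs are almost disjoint. Let

- $\mathfrak a_\kappa$ be the least size of a maximal almost disjoint $\mathcal A\subseteq[\kappa]^\kappa$ with $|\mathcal A|\ge\kappa$,
- $\mathfrak a^e_\kappa$ be the least size of a maximal eventually different family in $\kappa^\kappa$,
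- $\mathfrak a^p_\kappa$ be the least size of a maximal eventually different family of permutations of $\kappa$.

The lower bounds are standard.

**Lemma 1.** $\mathfrak b_\kappa\le\mathfrak a_\kappa,\ \mathfrak a^e_\kappa,\ \mathfrak a^p_\kappa$.

Proof: Let $\mathcal A\subseteq[\kappa]^\kappa$ be almost disjoint with $\kappa\le|\mathcal A|<\mathfrak b_\kappa$, and let $A_i$ $(i<\kappa)$ be distinct members of it. There is an $h\in\kappa^\kappa$ such that, for each $A\in\mathcal A$, $\sup(A\cap A_i)<h(i)$ for all large $i$. Choose distinct $x_i\in A_i\setminus h(i)$. Then $\{x_i:i<\kappa\}$ shows that $\mathcal A$ is not maximal.

Fewer than $\mathfrak b_\kappa$ functions have a $<^*$-bound, and it is eventually different from all of them.

Given fewer than $\mathfrak b_\kappa$ permutations, let $h$ bound them and their inverses. By recursion, partition $\kappa$ into pairs $\xi<\eta$ with $h(\xi)<\eta$. The permutation exchanging the two members of each pair is eventually different from the given ones. $\square$

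The hypothesis on $\mathfrak d_\kappa$ is used only through the following notion.

**Definition 2.** A *filtration* of $\kappa^\kappa$ is a $\subseteq$-increasing sequence $\langle M_\alpha:\alpha<\mathfrak b_\kappa\rangle$ with union $\kappa^\kappa$ such that each $M_\alpha$ is closed under composition and is not dominating.

**Lemma 3.** If $\mathfrak b_\kappa=\mathrm{cf}(\mathfrak d_\kappa)$ then $\kappa^\kappa$ has a filtration.

Proof: Take a dominating family of size $\mathfrak d_\kappa$ and replace each member $h$ by the functions $\xi\mapsto i+\sup_{\eta\le\xi}h(\eta)$ for $i<\kappa$. This gives a family $\mathcal D$ of $\mathfrak d_\kappa$ nondecreasing functions which is cofinal in the pointwise order. Write $\mathcal D$ as an increasing union of sets $\mathcal D_\alpha$ $(\alpha<\mathfrak b_\kappa)$, each of size less than $\mathfrak d_\kappa$. Let $M_\alpha$ consist of the functions lying pointwise below a finite composition of members of $\mathcal D_\alpha$. By monotonicity $M_\alpha$ is closed under composition. It is not dominating, since there are fewer than $\mathfrak d_\kappa$ such compositions. $\square$

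Call a set $Y\subseteq\kappa$ of nonzero limit ordinals *nonreflecting* if every limit ordinal $\gamma<\kappa$ has a closed unbounded subset disjoint from $Y$. The next fact is well known; it can also be read off from Todorčević's walks [13].

**Lemma 4.** Let $Y$ be nonreflecting and $\gamma<\kappa$. There are ordinals $\lambda_\gamma(\beta)<\beta$, for $\beta\in Y\cap(\gamma+1)$, such that every ordinal belongs to only finitely many of the intervals $[\lambda_\gamma(\beta),\beta)$.

Proof: Use induction on $\gamma$. Only limit $\gamma$ needs attention. Let $C\subseteq\gamma$ be closed unbounded, with $0\in C$ and $C\cap Y=\emptyset$. Each $\beta\in Y\cap\gamma$ lies strictly between two consecutive members $\alpha<\alpha'$ of $C$. Put $\lambda_\gamma(\beta)=\max(\alpha,\lambda_{\alpha'}(\beta))$. If $\gamma\in Y$, put $\lambda_\gamma(\gamma)=0$. An ordinal in $[\alpha,\alpha')$ then lies in finitely many intervals with $\alpha<\beta<\alpha'$, and in at most one other. $\square$

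Let $T=\bigcup_{\xi<\kappa}\kappa^\xi$, ordered by extension, and let $\ell(t)=\mathrm{dom}(t)$. For $r\subseteq s$ in $T$ let $[r,s]=\{t\in T:r\subseteq t\subseteq s\}$. A set $D\subseteq T$ is *dense above* $r$ if every extension of $r$ has an extension in $D$. Removing a small subset from $D$ does not affect this property.

## §3. Combinatorics

In this section $\kappa^{<\kappa}=\kappa$ and $\theta=\mathfrak b_\kappa$. Fix an enumeration $T=\{\tau_i:i<\kappa\}$ and put $U_\alpha=\{\tau_i:i<\alpha\}$ for $\alpha<\kappa$.

A maximal almost disjoint family will be built by a recursion of length $\theta$. In [10] each new set is obtained by diagonalizing against a list of the earlier sets in type $\kappa$. From stage $\kappa^+$ on there is no such list. Instead, each point will carry finitely many members of $T$ of each length, and the points of the $\gamma$-th set will carry long initial segments of the $\gamma$-th function of a $<^*$-chain. A sequence which keeps crossing the $\beta$-th step of the chain cannot follow any other function of the chain. So finitely many indices $\beta$ can certify that a new set avoids all but finitely many earlier ones. The main point is that such a finite certificate can always be found if the chain has minimal upper bounds at limit stages. There are only $\theta$ certificates, so they can be listed in advance.

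The assignment of sequences to points is described first.

**Definition 5.** A *guessing sequence* is a sequence $\langle L_x:x<\kappa\rangle$ of subsets of $T$ such that

$(a)$ $L_x\cap\kappa^\xi$ is finite for all $x,\xi<\kappa$,

$(b)$ if $\varphi:T\to T$ and $r\subseteq\varphi(r)$ for all $r$, then for every sufficiently large $x$ there is an $r$ with $[r,\varphi(r)]\subseteq L_x$.

The construction below combines Lemma 4 with the diagonalization behind Sierpiński's onto mapping principle (see [7]).

**Lemma 6.** A guessing sequence exists if either

$(a)$ $\kappa=\nu^+=2^\nu$ for an infinite cardinal $\nu$, or

$(b)$ $\diamondsuit(S)$ holds for a nonreflecting stationary $S\subseteq\kappa$.

Proof: $(a)$ A *task* is a sequence $\langle(r_i,s_i):i<\nu\rangle$ with $r_i\subseteq s_i\in T$ and $\ell(s_i)<\ell(r_{i'})$ for $i<i'$. A set *fulfils* the task if it includes some $[r_i,s_i]$. Every $\varphi$ as in Definition 5 gives a task with $s_i=\varphi(r_i)$, and there are $\kappa^\nu=\kappa$ tasks. It is therefore enough to fulfil any $\nu$ given tasks by one set $L$ with finite levels, for then $L_x$ can be chosen to fulfil the first $x$ tasks in a fixed enumeration.

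Let the tasks be $\langle(r^\alpha_i,s^\alpha_i):i<\nu\rangle$ for $\alpha<\nu$. If $\nu$ is regular, put $\sigma_\alpha=\nu$. If $\nu$ is singular, fix a cofinal set $\Sigma\subseteq\nu$ of regular cardinals, of order type $\mathrm{cf}(\nu)$ and with $\min\Sigma>\mathrm{cf}(\nu)$, and let $\sigma_\alpha$ be the least member of $\Sigma$ above $\alpha$. In either case $\alpha<\sigma_\alpha$, and
$$\beta_\alpha=\sup_{i<\sigma_\alpha}\ell(r^\alpha_i)=\sup_{i<\sigma_\alpha}\ell(s^\alpha_i)$$
has cofinality $\sigma_\alpha$.

The set $Y=\{\beta_\alpha:\alpha<\nu\}$ is nonreflecting. To see this, let $\gamma<\kappa$ be a limit ordinal of cofinality $\rho$, and let $C\subseteq\gamma$ be closed unbounded and consist of ordinals of cofinality less than $\rho$ (successors included). If $\beta_\alpha\in C$ then $\sigma_\alpha<\rho$. This is impossible when $\nu$ is regular. When $\nu$ is singular it gives $\rho>\mathrm{cf}(\nu)$ and hence $\alpha<\sup(\Sigma\cap\rho)<\rho$. So $|C\cap Y|<\rho$, and a final segment of $C$ misses $Y$.

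Since $Y$ is bounded in $\kappa$, Lemma 4 gives a function $\lambda$ defined on all of $Y$. By recursion on $\alpha<\nu$ choose $i(\alpha)<\sigma_\alpha$ so that $\ell(r^\alpha_{i(\alpha)})$ is at least $\lambda(\beta_\alpha)$ and exceeds $\ell(s^{\alpha'}_{i(\alpha')})$ whenever $\alpha'<\alpha$ and $\beta_{\alpha'}=\beta_\alpha$. This is possible because $\alpha<\mathrm{cf}(\beta_\alpha)$. Let
$$L=\bigcup_{\alpha<\nu}[r^\alpha_{i(\alpha)},s^\alpha_{i(\alpha)}].$$
The level $L\cap\kappa^\xi$ has at most one member for each $\beta\in Y$ with $\lambda(\beta)\le\xi<\beta$, so it is finite.

$(b)$ Let $c_\beta\in\kappa^\beta$ $(\beta\in S)$ be such that $\{\beta\in S:g\restriction\beta=c_\beta\}$ is stationary for every $g\in\kappa^\kappa$. Apply Lemma 4 to $S$ and put
$$L_x=\{c_\beta\restriction\xi:\beta\in S\cap x,\ \lambda_x(\beta)\le\xi<\beta\}.$$
The levels of $L_x$ are finite. Given $\varphi$, choose an increasing sequence $\langle r_i:i<\kappa\rangle$ in $T$ with $\varphi(r_i)\subsetneq r_{i+1}$, and let $g$ be its union. There is a $\beta\in S$ with $c_\beta=g\restriction\beta$ and $\beta=\sup_{i<\beta}\ell(r_i)$. If $x>\beta$, then any $i<\beta$ with $\ell(r_i)\ge\lambda_x(\beta)$ satisfies $[r_i,\varphi(r_i)]\subseteq L_x$. $\square$

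Guessing sequences will be applied in the following form.

**Lemma 7.** Let $\langle L_x:x<\kappa\rangle$ be a guessing sequence and $X\in[\kappa]^\kappa$. There is an $r\in T$ such that $\{x\in X:[r,s]\subseteq L_x\}$ has size $\kappa$ for every $s\supseteq r$ in $T$.

Proof: Otherwise, for each $r$ choose $s\supseteq r$ for which this set is small. The levels of each $L_x$ are finite, so one of the $\kappa$ immediate extensions of $s$ belongs to no $L_x$ with $x$ in this small set. Call that extension $\varphi(r)$. Then $[r,\varphi(r)]\not\subseteq L_x$ for all $r\in T$ and $x\in X$, contrary to Definition 5. $\square$

The chain is introduced next. Since $\kappa$ has uncountable cofinality, $<^*$ is well founded on $\kappa^\kappa$; this is the fact underlying the Galvin–Hajnal rank [6]. So there is a $<^*$-increasing sequence $\langle f_\delta:\delta<\theta\rangle$ such that

- $f_0$ is constantly $0$,
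- $\{f_\delta:\delta<\theta\}$ is unbounded,
- if $\delta<\theta$ is a limit ordinal, then no $g<^*f_\delta$ satisfies $f_\gamma<^*g$ for all $\gamma<\delta$.

Indeed, let $f_{\delta+1}$ dominate $f_\delta$ and the $\delta$-th member of a fixed unbounded family. At a limit $\delta$ upper bounds exist because $\delta<\mathfrak b_\kappa$, and $f_\delta$ is taken $<^*$-minimal among them. Fix such a sequence.

**Definition 8.** Let $t\in T$, $\beta<\theta$ and $j<\kappa$. Then $t$ *crosses $\beta$ above $j$* if there are $\eta,\eta'\in[j,\ell(t))$ with
$$t(\eta)\ge f_\beta(\eta)\quad\text{and}\quad t(\eta')<f_{\beta+1}(\eta').$$
For finite $w\subseteq\theta$, $t$ *crosses $w$ above $j$* if it crosses some $\beta\in w$ above $j$.

**Observation 9.** Let $w\subseteq\theta$ be finite.

$(a)$ If $t$ crosses $w$ above $j$, then it crosses $w$ above every $j'\le j$.

$(b)$ If $g=^*f_\gamma$ and $\gamma\notin w$, then for all sufficiently large $j$ no initial segment of $g$ crosses $w$ above $j$.

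Part $(b)$ holds because $g<^*f_\beta$ for $\beta>\gamma$ and $f_{\beta+1}\le^*g$ for $\beta<\gamma$.

The next lemma is the only place where the minimality of the $f_\delta$ is needed.

**Lemma 10.** Let $D$ be dense above $r$, and let $t_s\in\kappa^{\ell(s)}$ for $s\in D$. There are $\beta<\theta$ and $r'\supseteq r$ such that, for every $j<\kappa$, the set $\{s\in D:t_s\text{ crosses }\beta\text{ above }j\}$ is dense above $r'$.

Proof: Suppose not. Then

$(*)$ for all $\beta<\theta$ and $q\supseteq r$ there are $q'\supseteq q$ and $j<\kappa$ such that no $t_s$ with $q'\subseteq s\in D$ crosses $\beta$ above $j$.

For $\beta<\theta$ and $j<\kappa$ let
$$D(\beta,j)=\{s\in D:t_s(\eta)<f_\beta(\eta)\text{ for all }\eta\in[j,\ell(s))\},$$
and let $D(\theta,j)=D$. Let $\delta\le\theta$ be least such that some $D(\delta,j_0)$ is dense above some $q_0\supseteq r$, and fix such $j_0$ and $q_0$. Members of $D(0,j)$ have length at most $j$, so $\delta>0$.

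For $\gamma<\delta$ let $O_\gamma$ be the set of all $q\supseteq q_0$ for which there is a $j<\kappa$ such that
$$t_s(\eta)\ge f_{\gamma+1}(\eta)\quad\text{whenever }q\subseteq s\in D\text{ and }j\le\eta<\ell(s).$$
Then $O_\gamma$ is dense above $q_0$. For given $q\supseteq q_0$, take $q'$ and $j$ from $(*)$ with $\beta=\gamma$. By the choice of $\delta$, some $q''\supseteq q'$ has no extension in $D(\gamma,j)$. If $q''\subseteq s\in D$, then $t_s$ is at least $f_\gamma$ somewhere on $[j,\ell(s))$ but does not cross $\gamma$ above $j$. So it is at least $f_{\gamma+1}$ everywhere on $[j,\ell(s))$. Thus $q''\in O_\gamma$.

There is an $e\in\kappa^\kappa$ extending $q_0$ such that
$$\Gamma=\{\gamma<\delta:e\text{ has an initial segment in }O_\gamma\}$$
is cofinal in $\delta$. If $\delta$ is a successor or $\mathrm{cf}(\delta)\le\kappa$, build $e$ by meeting at most $\kappa$ of the dense sets one after another. If $\mathrm{cf}(\delta)>\kappa$ then, since $|T|=\kappa$, a single $q$ belongs to $O_\gamma$ for cofinally many $\gamma<\delta$, and any $e\supseteq q$ will do.

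For each $\eta<\kappa$ choose $s_\eta\in D(\delta,j_0)$ extending $q_0\cup(e\restriction(\eta+1))$, and put $g(\eta)=t_{s_\eta}(\eta)$. Any fixed initial segment of $e$ is extended by $s_\eta$ for all large $\eta$. Hence
$$f_{\gamma+1}\le^*g\quad\text{for all }\gamma\in\Gamma.$$
If $\delta=\theta$, this contradicts unboundedness. So $\delta<\theta$, and $g<^*f_\delta$ by the choice of the $s_\eta$. If $\delta$ is a successor, then $f_\delta\le^*g<^*f_\delta$, which is absurd. If $\delta$ is a limit, then $g$ contradicts the minimality of $f_\delta$. $\square$

Applying this finitely many times produces the certificates.

**Lemma 11.** Let $r\in T$, and for each $s\supseteq r$ in $T$ let $R_s\subseteq\kappa^{\ell(s)}$ be finite. There are $r'\supseteq r$ and a finite $w\subseteq\theta$ such that, for every $j<\kappa$, the set
$$\{s\supseteq r:\text{every }t\in R_s\text{ crosses }w\text{ above }j\}$$
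is dense above $r'$.

Proof: For some $n<\omega$ the set $D_0=\{s:|R_s|=n\}$ is dense above some $r_0\supseteq r$. Otherwise there would be an increasing $\omega$-sequence above $r$ whose $n$-th term has no extension $s$ with $|R_s|=n$, and its union would give a contradiction. Write $R_s=\{t^k_s:k<n\}$ for $s\in D_0$.

Suppose $k<n$ and $D_k\subseteq D_0$ is dense above $r_k$. Apply Lemma 10 to $\langle t^k_s:s\in D_k\rangle$ to obtain $\beta_k$ and $r_{k+1}\supseteq r_k$. For each $i<\kappa$ with $\tau_i\supseteq r_{k+1}$ choose an $s\in D_k$ extending $\tau_i$ such that $t^k_s$ crosses $\beta_k$ above $i$. Let $D_{k+1}$ be the set of the chosen $s$. It is dense above $r_{k+1}$. For each $j$, $t^k_s$ crosses $\beta_k$ above $j$ for all $s\in D_{k+1}$ outside a small set.

Now $r'=r_n$ and $w=\{\beta_k:k<n\}$ are as required, since each of the displayed sets contains all of $D_n$ except a small set. $\square$

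These lemmas yield the main result. The construction leaves some freedom in the choice of the sets $A_\delta$, which will be used afterwards.

**Theorem 12.** Suppose that $\kappa=\nu^+=2^\nu$, or that $\diamondsuit(S)$ holds for a nonreflecting stationary $S\subseteq\kappa$. If $\kappa^\kappa$ has a filtration, in particular if $\mathfrak b_\kappa=\mathrm{cf}(\mathfrak d_\kappa)$, then $\mathfrak a_\kappa=\mathfrak b_\kappa$.

Proof: Either hypothesis implies $\kappa^{<\kappa}=\kappa$. Fix a filtration $\langle M_\alpha:\alpha<\theta\rangle$ and, by Lemma 6, a guessing sequence $\langle L_x:x<\kappa\rangle$.

The family will be built on $\kappa\times\kappa$. For $p\in\kappa\times\kappa$ let $\min p$ and $\max p$ be the smaller and the larger coordinate, and write $L_p$ for $L_{\max p}$. Put $B_i=\{p:\min p=i\}$ for $i<\kappa$. Call a subset of $\kappa\times\kappa$ *thin* if it is almost disjoint from every $B_i$; equivalently, if it meets every row and every column in a small set.

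It suffices to find pairwise almost disjoint thin sets $A_\delta$ $(\delta<\theta)$ such that every thin set of size $\kappa$ meets one of them in $\kappa$ points. Then the $B_i$, together with those $A_\delta$ which have size $\kappa$, form a maximal almost disjoint family of size between $\kappa$ and $\theta$, and Lemma 1 applies.

Let $\langle(r_\delta,w_\delta):\delta<\theta\rangle$ list $T\times[\theta]^{<\omega}$, with each pair occurring cofinally often. Put
$$g_\delta=r_\delta\cup\bigl(f_\delta\restriction[\ell(r_\delta),\kappa)\bigr),$$
so that $r_\delta\subseteq g_\delta=^*f_\delta$. The sets $A_\delta$ and auxiliary functions $G_\delta\in\kappa^\kappa$ are defined by recursion on $\delta$.

At stage $\delta$, since $\delta<\mathfrak b_\kappa$, there is a strictly increasing $F_\delta\in\kappa^\kappa$ such that

$(1)$ $G_\gamma\le^*F_\delta$ for every $\gamma<\delta$,

$(2)$ for every $\gamma\le\delta$, $g_\gamma\restriction\xi\in U_{F_\delta(\xi)}$ for all sufficiently large $\xi$.

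Choose $\alpha\ge\delta$ with $F_\delta\in M_\alpha$, and a function $u_\delta$ which is not eventually dominated by any member of $M_\alpha$. Since $M_\alpha$ is closed under composition,

$(3)$ for every $h\in M_\delta$ there are unboundedly many $j<\kappa$ with $h(F_\delta(h(F_\delta(j))))<u_\delta(j)$.

For $\ell(r_\delta)\le j<\kappa$ let $Z_\delta(j)$ be the set of all $p\in\kappa\times\kappa$ such that

$(4)$ $\min p\ge j$ and $[r_\delta,g_\delta\restriction j]\subseteq L_p$,

$(5)$ there is a $\xi\ge j$ such that $\max p\ge F_\delta(\xi)$ and every $t\in L_p\cap\kappa^\xi\cap U_{F_\delta(\xi)}$ crosses $w_\delta$ above $j$.

The sets $Z_\delta(j)$ decrease as $j$ increases. Let
$$A^0_\delta=\Bigl(\bigcup_{\ell(r_\delta)\le j<\kappa}\{p\in Z_\delta(j):\max p<u_\delta(j)\}\Bigr)\setminus\bigcup_{\gamma\in w_\delta\cap\delta}A_\gamma .$$
Let $A_\delta$ be any set with $A^0_\delta\subseteq A_\delta\subseteq\kappa\times\kappa$ such that

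$(6)$ $A_\delta\setminus Z_\delta(j)$ is small for every $j\ge\ell(r_\delta)$,

$(7)$ $A_\delta\cap A_\gamma=\emptyset$ for every $\gamma\in w_\delta\cap\delta$.

One possible choice is $A^0_\delta$ itself, because every $p\in A^0_\delta\setminus Z_\delta(j)$ has $\max p<\sup_{j'<j}u_\delta(j')$. By (4) and (6), $A_\delta$ is thin, and there is a $G_\delta\in\kappa^\kappa$ such that

$(8)$ if $\xi\ge\ell(r_\delta)$, $p\in A_\delta$ and $\max p\ge G_\delta(\xi)$, then $g_\delta\restriction\xi\in L_p$.

This completes the recursion.

To see that the sets are almost disjoint, let $\gamma<\delta$. By (7) it may be assumed that $\gamma\notin w_\delta$. By (1), (2) and Observation 9(b), there is a $j\ge\ell(r_\gamma),\ell(r_\delta)$ such that for all $\xi\ge j$
$$G_\gamma(\xi)\le F_\delta(\xi),\qquad g_\gamma\restriction\xi\in U_{F_\delta(\xi)},\qquad g_\gamma\restriction\xi\text{ does not cross }w_\delta\text{ above }j .$$
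Suppose $p\in A_\gamma\cap Z_\delta(j)$, and let $\xi$ witness (5). Then $\max p\ge G_\gamma(\xi)$, so $g_\gamma\restriction\xi\in L_p$ by (8). Now (5) says that $g_\gamma\restriction\xi$ crosses $w_\delta$ above $j$, a contradiction. Hence $A_\gamma\cap A_\delta\subseteq A_\delta\setminus Z_\delta(j)$, which is small by (6).

Finally let $X$ be thin and of size $\kappa$. By Lemma 7, applied to $\{\max p:p\in X\}$, there is an $r\in T$ such that $\{p\in X:[r,s]\subseteq L_p\}$ has size $\kappa$ for every $s\supseteq r$. For each such $s$, the $\Delta$-system lemma gives a subset $X_s$ of this set, of size $\kappa$, and a finite $R_s\subseteq\kappa^{\ell(s)}$ such that the sets
$$(L_p\cap\kappa^{\ell(s)})\setminus R_s\qquad(p\in X_s)$$
are pairwise disjoint. Let $r'$ and $w$ be given by Lemma 11. There is an $h\in\kappa^\kappa$ such that for every $\alpha<\kappa$

$(9)$ if $r'\subseteq q\in U_\alpha$, then there is an $s\in U_{h(\alpha)}$ with $q\subseteq s$ and $\alpha\le\ell(s)<h(\alpha)$ such that every $t\in R_s$ crosses $w$ above $\alpha$,

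$(10)$ if $r\subseteq s\in U_\alpha$, then there is a $p\in X_s$ with $\alpha\le\min p$, $\max p<h(\alpha)$ and $L_p\cap\kappa^{\ell(s)}\cap U_\alpha\subseteq R_s$.

Witnesses for (9) exist by Lemma 11. Witnesses for (10) exist because $X$ is thin and because the small set $U_\alpha$ meets fewer than $\kappa$ of the pairwise disjoint sets above. Fewer than $\kappa$ witnesses are needed for each $\alpha$, so $h(\alpha)$ can be chosen to bound them.

Note that $r'$, $w$ and $h$ were chosen without reference to the recursion. Take $\delta<\theta$ with $h\in M_\delta$ and $(r_\delta,w_\delta)=(r',w)$. By (2) and (3) there are unboundedly many $j\ge\ell(r')$ such that, with $\alpha=F_\delta(j)$ and $\alpha'=F_\delta(h(\alpha))$,
$$g_\delta\restriction j\in U_\alpha\quad\text{and}\quad h(\alpha')<u_\delta(j).$$
Fix such a $j$. Apply (9) at $\alpha$ to $q=g_\delta\restriction j$, obtaining $s$, and put $\xi=\ell(s)$. Then
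$$j\le\alpha\le\xi<h(\alpha)\le\alpha'\quad\text{and}\quad F_\delta(\xi)\le\alpha'.$$
In particular $s\in U_{\alpha'}$, so (10) at $\alpha'$ gives a point $p\in X_s$.

This $p$ satisfies (4), since $\min p\ge\alpha'\ge j$ and $[r',g_\delta\restriction j]\subseteq[r,s]\subseteq L_p$. It satisfies (5) with the witness $\xi$, since $\max p\ge F_\delta(\xi)$, $L_p\cap\kappa^\xi\cap U_{F_\delta(\xi)}\subseteq R_s$, and every member of $R_s$ crosses $w$ above $j$. Also $\max p<h(\alpha')<u_\delta(j)$. Therefore $p$ belongs to $A_\delta$ or to some $A_\gamma$ with $\gamma\in w\cap\delta$.

Since $\min p\ge j$ and $j$ can be arbitrarily large, $X$ has $\kappa$ points in the union of these finitely many sets. So it has $\kappa$ points in one of them. $\square$

At successor cardinals the family can be made to consist of permutations, rows and columns. This carries the results of [5] on functions and permutations past $\kappa^+$.

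**Theorem 13.** Suppose that $\kappa=\nu^+=2^\nu$ and that $\kappa^\kappa$ has a filtration. Then $\mathfrak a_\kappa=\mathfrak a^e_\kappa=\mathfrak a^p_\kappa=\mathfrak b_\kappa$.

Proof: Carry out the preceding construction with the following choice of $A_\delta$. If $A^0_\delta$ is small, let $A_\delta=A^0_\delta$.

Otherwise every $Z_\delta(j)$ has size $\kappa$. Apart from the requirement $\min p\ge j$, membership in $Z_\delta(j)$ depends only on $\max p$. So for $j\ge\ell(r_\delta)$ the $j$-th row and the $j$-th column each contain $\kappa$ points of $Z_\delta(j)$. For every $j<\kappa$ add to $A^0_\delta$ exactly $\nu$ points of the $j$-th row and $\nu$ points of the $j$-th column. Choose them outside the thin sets $A_\gamma$ $(\gamma\in w_\delta\cap\delta)$, and inside $Z_\delta(j)$ if $j\ge\ell(r_\delta)$. The resulting set $A_\delta$ satisfies (6) and (7). Being thin, it has exactly $\nu$ points in every row and every column.

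Such an $A_\delta$ is a disjoint union of $\nu$ graphs of permutations. For regard it as a bipartite graph in which all degrees are $\nu$. Each connected component has size $\nu$. Colour the edges of a component with $\nu$ colours, adjacent edges receiving different colours, in $\nu$ steps with at most one edge coloured per step. There are $\nu$ requirements: that a given edge be coloured, and that a given vertex meet an edge of a given colour. Before any step fewer than $\nu$ edges are coloured. So a requirement of the first kind can be met with an unused colour, and one of the second kind with an edge to a vertex not yet touched. Taken over all components, each colour class is the graph of a permutation.

Let $\mathcal P$ be the set of all the permutations so obtained. They are pairwise eventually different and $|\mathcal P|\le\theta$. Every thin set of size $\kappa$ meets some $A_\delta$ in $\kappa$ points, and so meets the graph of a member of $\mathcal P$ in $\kappa$ points. Graphs of permutations are thin, so $\mathfrak a^p_\kappa\le\theta$.

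A function in $\kappa^\kappa$ either has a thin graph or takes some value $\kappa$ times. So $\mathcal P$ together with the constant functions is a maximal eventually different family, and $\mathfrak a^e_\kappa\le\theta$. Lemma 1 gives the equalities. $\square$

Together with the theorem of [10] that $\mathfrak b_\kappa=\kappa^+$ implies $\mathfrak a_\kappa=\kappa^+$ for all regular uncountable $\kappa$, Theorem 12 gives the following restrictions.

**Corollary 14.** Let $\kappa=\nu^+=2^\nu$.

$(a)$ If $\mathfrak b_\kappa<\mathfrak a_\kappa$ then $\kappa^+<\mathfrak b_\kappa<\mathrm{cf}(\mathfrak d_\kappa)$.

$(b)$ If $\mathrm{cf}(\mathfrak d_\kappa)\le\kappa^{++}$ then $\mathfrak a_\kappa=\mathfrak b_\kappa$.

$(c)$ If $\mathfrak d_\kappa<\mathfrak a_\kappa$ then $2^\kappa\ge\kappa^{+4}$.

## §4. Forcing

This section records what the preceding results say about forcing constructions. The models of [12, Theorem 14], in which $\mathfrak t_\kappa$, $\mathfrak b_\kappa$ and $2^\kappa$ receive prescribed values, satisfy $\kappa^{<\kappa}=\kappa$ and contain a scale. For successor $\kappa$, Theorem 13 therefore shows that $\mathfrak a_\kappa=\mathfrak a^e_\kappa=\mathfrak a^p_\kappa=\mathfrak b_\kappa$ in all of them, however large $2^\kappa$ is.

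Neither the scale nor the particular partial orders matter, since the intermediate models of an iteration can themselves provide a filtration. The equality $\mathfrak a_\kappa=\mathfrak b_\kappa$ also survives some extensions in which $\kappa^{<\kappa}=\kappa$ fails, by the following standard fact.

**Lemma 15.** A $\kappa$-cc partial order preserves the value of $\mathfrak b_\kappa$ and the maximality of almost disjoint subfamilies of $[\kappa]^\kappa$.

Proof: For each name for a member of $\kappa^\kappa$ there is a ground model function forced to bound it pointwise. Hence unbounded families remain unbounded, and any fewer than $\mathfrak b_\kappa$ names have a common $<^*$-bound.

Suppose $q$ forces that $\dot X\in[\kappa]^\kappa$ is almost disjoint from every member of a ground model family $\mathcal A$. By the chain condition, for each $A\in\mathcal A$ there is an $\alpha_A<\kappa$ with $q\Vdash\dot X\cap A\subseteq\alpha_A$. The set of ordinals forced into $\dot X$ by some extension of $q$ has size $\kappa$ and meets each $A$ only below $\alpha_A$. So $\mathcal A$ was not maximal. $\square$

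The resulting restriction on iterations is as follows.

**Theorem 16.** Let $\mu>\kappa$ be regular, and let $\mathbb P$ be a $\kappa^+$-cc partial order which is the union of an increasing chain $\langle\mathbb P_\alpha:\alpha<\mu\rangle$ of complete suborders. Let $G$ be $\mathbb P$-generic over $V$. Suppose that in $V[G]$

$(a)$ $\kappa$ is a successor cardinal, $\kappa^{<\kappa}=\kappa$ and $\mathfrak b_\kappa=\mu$,

$(b)$ none of the sets $\kappa^\kappa\cap V[G\cap\mathbb P_\alpha]$ is dominating.

Then $\mathfrak a_\kappa=\mathfrak b_\kappa=\mu$ holds in $V[G]$ and in every $\kappa$-cc extension of $V[G]$.

Proof: A nice name for a subset of $\kappa\times\kappa$ involves at most $\kappa$ conditions, so it is a $\mathbb P_\alpha$-name for some $\alpha<\mu$. Hence the sets in $(b)$ form a filtration of $\kappa^\kappa$ in $V[G]$, and Theorem 12 applies. Lemmas 1 and 15 give the statement about further extensions. $\square$

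Three cases with $\mathfrak b_\kappa>\kappa^+$ are not decided by the methods of this paper. The first is that of a successor $\kappa=\kappa^{<\kappa}$ for which $\kappa^\kappa$ has no filtration; there $\mathfrak b_\kappa<\mathrm{cf}(\mathfrak d_\kappa)$. The second is $\kappa^{<\kappa}>\kappa$, apart from the extensions covered by Lemma 15. The third is that of an inaccessible $\kappa$ which carries no guessing sequence.
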